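\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{abstract}
Cramer showed that a projection of rank $n-1$ in $\mm_n(\cc)$ lies at distance $\frac12\sec\left(\frac{(n-1)\pi}{3n-2}\right)$ from the nilpotent matrices. We give a short, self-contained proof that does not use Arveson's distance formula. A M\"obius transformation turns the problem into one about unipotent matrices. The lower bound then follows by adding up the arguments of eigenvalues, and the upper bound by repeating a $2\times2$ computation. The same proof gives the value $\frac12\sec\left(\frac{r\pi}{n+2r}\right)$ found by Izumi and Mori for projections of any rank $r$. We also recover the uniqueness of closest pairs in rank $n-1$.
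\end{abstract}

\title[The Distance from a Projection to the Nilpotents]{A Short Proof of the Formula for the Distance from a Projection to the Nilpotent Operators on $\cc^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\mm_n(\cc)$ carry the operator norm, and write $\mathcal N(\cc^n)$ for its set of nilpotent elements. Given an orthogonal projection $P\in\mm_n(\cc)$ of rank $r\geq1$, put
$$\nu_{r,n}=\inf\left\{\|P-N\|:N\in\mathcal N(\cc^n)\right\}.$$
By unitary invariance, this number depends only on $r$ and $n$.

The study of these distances began with estimates of Hedlund~\cite{Hedlund} and Herrero~\cite{Herrero} in the 1970s. In 1995, MacDonald~\cite{MacDonald95} found that $\nu_{1,n}=\frac12\sec\left(\frac{\pi}{n+2}\right)$ and conjectured that no other rank gives a smaller value. Cramer settled the case of corank one in 2019.

\begin{thm}[{Cramer \cite[Theorem 3.6]{Cramer}}]\label{thm:cramer}
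If $n\geq2$, then
$$\nu_{n-1,n}=\frac12\sec\left(\frac{\pi}{\frac{n}{n-1}+2}\right).$$
\end{thm}

Cramer also conjectured that the formula holds in rank $r$ once $\frac n{n-1}$ is replaced by $\frac nr$. MacDonald's conjecture was proved by Mori~\cite{Mori} in 2023. Cramer's was proved the following year by Izumi and Mori~\cite{IzumiMori}, in the wider setting of finite factors; see \cite{MoriNotes} for an exposition of the matrix case.

The proofs in \cite{Cramer} and \cite{IzumiMori} both start from Arveson's distance formula~\cite{Arveson}, which expresses $\nu_{r,n}$ as a minimum, over all flags in $\cc^n$, of the largest of the norms of $n$ corners of $P$. Cramer calculates these norms, shows that they coincide at a minimizer, and solves the resulting nonlinear recurrence. He then rules out the spurious solutions by trigonometric estimates and an inequality from \cite{MacDonald07}. Izumi and Mori encode a flag as a chain of positive operators, convert the corner bounds into operator inequalities between cotangents, and estimate the growth of a trace along the chain. They obtain an optimal chain from the converse of the eigenvalue interlacing theorem.

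The purpose of this paper is to prove Theorem~\ref{thm:cramer} with no optimization over flags. Our argument shares two features with \cite{IzumiMori}: a fractional linear substitution, and a count of angles that ends in the equation $r(\pi-2\theta)=n\theta$. The difference is that we apply the substitution once, to the nilpotent itself. What remains are two elementary facts about unipotent matrices. These are instances of known results on the phases of a matrix \cite{HornSteinberg,QWMC,WCKQ}, and we prove both in full. The only background needed is undergraduate linear algebra and the continuity of eigenvalues. Since nothing is gained by assuming $r=n-1$, we treat all ranks together.

The substitution is made in \S2, and the proof is completed in \S3. In \S4, which is not needed for the distance formula, we describe the closest nilpotents. We close in \S5 with some remarks on the method.

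\section{From Nilpotents to Unipotents}

Let $P\in\mm_n(\cc)$ be a projection of rank $r$, where $1\leq r\leq n$. Define
$$\theta=\frac{\pi}{\frac nr+2}\in\left(0,\frac\pi3\right],\qquad \gamma=\frac12\sec\theta,\qquad \lambda=\gamma e^{i\theta},\qquad B=(\pi-2\theta)P-\theta I.$$
Then $\lambda+\bar\lambda=1$, so $\lambda$ and $\bar\lambda$ are the two points at distance $\gamma$ from both $0$ and $1$. The angle $\theta$ has been chosen to make
\begin{equation}\label{eq:trace}
\tr(B)=r(\pi-2\theta)-n\theta=0.
\end{equation}
For a matrix $X$ we write $\im X=\frac1{2i}(X-X^*)$, and we call $X$ \emph{unipotent} if its only eigenvalue is $1$.

Consider the mutually inverse M\"obius transformations
$$\varphi(z)=e^{-2i\theta}\,\frac{\lambda-z}{\bar\lambda-z}\qquad\text{and}\qquad\psi(w)=\gamma^2\,\frac{w-1}{\lambda w-\bar\lambda}.$$
Since $\varphi(0)=1$ and $\psi(1)=0$, the map $N\mapsto\varphi(N)$ is a bijection from the nilpotent matrices onto the unipotent matrices, with inverse $M\mapsto\psi(M)$. The next identity shows what it does to the condition $\|P-N\|\leq\gamma$.

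\begin{lem}\label{lem:identity}
Let $N\in\mathcal N(\cc^n)$, and let $Y$ be the invertible matrix $\bar\lambda I-N$. Then
\begin{equation}\label{eq:identity}
Y^*\,\im\left(e^{-iB}\varphi(N)\right)Y=\sin\theta\,\bigl(\gamma^2I-(P-N)^*(P-N)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $c=\im\lambda=\gamma\sin\theta$ and $V=\bar\lambda I-P$, so that $\im V=-cI$ and $Y-V=P-N$. As $\bar\lambda-1=-\lambda$, we have
$$V=\gamma e^{-i\theta}(I-P)-\gamma e^{i\theta}P=\gamma e^{-2i\theta}e^{-iB}.$$
Hence $V^*V=\gamma^2I$ and $\gamma e^{-iB}\varphi(N)=V(Y+2icI)Y^{-1}$. It follows that
\begin{align*}
\gamma\,Y^*\,\im\left(e^{-iB}\varphi(N)\right)Y&=\im\left(Y^*VY+2ic\,Y^*V\right)\\
&=c\left(-Y^*Y+Y^*V+V^*Y\right)\\
&=c\left(V^*V-(Y-V)^*(Y-V)\right).
\end{align*}
Dividing by $\gamma$ gives (\ref{eq:identity}).
\end{proof}

\section{Computing the Distance}

In the two lemmas below, $B$ may be any self-adjoint matrix such that
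\begin{equation}\label{eq:hyp}
\tr(B)=0\ \text{ and any two eigenvalues of $B$ differ by less than $\pi$.}
\end{equation}
The matrix $B$ of \S2 qualifies: its trace vanishes by (\ref{eq:trace}), and its eigenvalues differ by at most $\pi-2\theta$.

The first lemma will give the lower bound. It reflects the additivity of the total phase in a product of sectorial or semi-sectorial matrices \cite{QWMC,WCKQ}. The proof locates eigenvalues in a quotient of numerical ranges, a standard device \cite[Theorem 1.7.6]{HornJohnson}.

\begin{lem}\label{lem:lower}
Let $B$ satisfy \textup{(\ref{eq:hyp})}, let $M$ be unipotent, and put $Z=e^{-iB}M$. If $\im Z\geq0$, then $\im Z=0$, and in fact $Z$ is positive definite.
\end{lem}

\begin{proof}
Let $\alpha\leq0\leq\beta$ be the least and greatest eigenvalues of $B$. The sector
$$\Sigma=\left\{\rho e^{it}:\rho>0,\ \alpha\leq t\leq\beta+\pi\right\}$$
has opening less than $2\pi$, so the argument is a well-defined continuous function $\arg:\Sigma\to[\alpha,\beta+\pi]$.

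For $s\in[0,1]$ put $Z_s=e^{isB}Z$. Then $\det Z_s=1$, because $\tr(B)=0$ and $\det M=1$. We claim that each eigenvalue $\mu$ of $Z_s$ lies in $\Sigma$. Indeed $\mu\neq0$, and a unit eigenvector $x$ satisfies
$$\langle Zx,x\rangle=\mu\,\langle e^{-isB}x,x\rangle.$$
The left side lies in the closed upper half-plane. The inner product on the right is a convex combination of points of the arc $\{e^{-it}:\alpha\leq t\leq\beta\}$, which is shorter than a semicircle. It is therefore non-zero and has an argument in $[-\beta,-\alpha]$. This proves the claim.

Let $\Phi(s)$ be the sum of $\arg\mu$ over the eigenvalues $\mu$ of $Z_s$, counted with multiplicity. The function $\Phi$ is continuous, and its values lie in $2\pi\zz$ since $\det Z_s=1$. Thus $\Phi$ is constant. As $Z_1=M$ is unipotent, we get $\Phi(0)=\Phi(1)=0$. But $\im Z\geq0$, so each eigenvalue of $Z_0=Z$ has its argument in $[0,\pi]$. These arguments must all vanish; that is, the eigenvalues of $Z$ are positive. The positive semidefinite matrix $\im Z$ then has trace $\im\tr(Z)=0$, and so it is zero. Hence $Z$ is self-adjoint with positive eigenvalues.
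\end{proof}

The second lemma will give the upper bound. It is a special case of the work of Horn and Steinberg~\cite{HornSteinberg} on the eigenvalues of a matrix with prescribed unitary polar factor, and we follow their idea of adjusting two angles at a time. By \emph{unitriangular} we mean upper triangular with all diagonal entries equal to $1$.

\begin{lem}\label{lem:upper}
If $B\in\mm_n(\cc)$ satisfies \textup{(\ref{eq:hyp})}, then $S^*e^{iB}S$ is unitriangular for some invertible matrix $S$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n=1$, then $B=0$ and we take $S=1$. For $n\geq2$ we may assume, after a unitary conjugation, that $B=\diag(b_1,\ldots,b_n)$, where $b_1\leq0$ is the least eigenvalue and $b_2\geq0$ is the greatest. Since $b_2-b_1<\pi$, there are $p,q\geq0$ with $pe^{ib_1}+qe^{ib_2}=1$. The matrix
$$R=\begin{bmatrix}\sqrt p&-\sqrt q\,e^{-ib_2}\\ \sqrt q&\phantom{-}\sqrt p\,e^{-ib_1}\end{bmatrix}$$
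has determinant $pe^{-ib_1}+qe^{-ib_2}=1$, and
$$R^*\begin{bmatrix}e^{ib_1}&0\\0&e^{ib_2}\end{bmatrix}R=\begin{bmatrix}1&*\\0&e^{i(b_1+b_2)}\end{bmatrix}.$$
(Multiply out the first column, and compare determinants for the last entry.) Therefore
$$(R\oplus I_{n-2})^*\,e^{iB}\,(R\oplus I_{n-2})=\begin{bmatrix}1&*\\0&e^{iB'}\end{bmatrix},\qquad B'=\diag(b_1+b_2,b_3,\ldots,b_n).$$
As $b_1\leq b_1+b_2\leq b_2$, the matrix $B'\in\mm_{n-1}(\cc)$ again satisfies (\ref{eq:hyp}). Choose $S'$ for $B'$ by induction, and let $S=(R\oplus I_{n-2})(1\oplus S')$.
\end{proof}

We can now prove the distance formula. Theorem~\ref{thm:cramer} is the case $r=n-1$; the statement for general $r$ is due to Izumi and Mori~\cite{IzumiMori}.

\begin{thm}\label{thm:main}
For all integers $1\leq r\leq n$,
$$\nu_{r,n}=\frac12\sec\left(\frac{\pi}{\frac nr+2}\right).$$
\end{thm}

\begin{proof}
In the notation of \S2, we must show that $\nu_{r,n}=\gamma$.

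Suppose that $N$ is nilpotent and $\|P-N\|\leq\gamma$. By (\ref{eq:identity}), the matrix $\im(e^{-iB}\varphi(N))$ is positive semidefinite, so it vanishes by Lemma~\ref{lem:lower}. Using (\ref{eq:identity}) again, we obtain
\begin{equation}\label{eq:unitary}
(P-N)^*(P-N)=\gamma^2I.
\end{equation}
In particular $\|P-N\|=\gamma$. Thus no nilpotent is at distance less than $\gamma$ from $P$.

Now take $S$ as in Lemma~\ref{lem:upper}. The matrix $e^{iB}SS^*$ is similar to $S^*e^{iB}S$, and hence is unipotent. So $N=\psi(e^{iB}SS^*)$ is nilpotent, and $e^{-iB}\varphi(N)=SS^*$ is self-adjoint. By (\ref{eq:identity}), this $N$ satisfies (\ref{eq:unitary}), and the distance $\gamma$ is attained.
\end{proof}

\section{Closest Projection-Nilpotent Pairs}

The proof above also identifies the minimizers. We keep the notation of \S2. For $r=n-1$, the unitarity in (i) and the uniqueness in (ii) were first obtained in \cite[\S4]{Cramer}.

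\begin{thm}\label{thm:pairs}
Let $P\in\mm_n(\cc)$ be a projection of rank $r\geq1$.
\begin{itemize}
\item[(i)] The nilpotents closest to $P$ are exactly the matrices $N=\psi(e^{iB}SS^*)$ with $S^*e^{iB}S$ unitriangular. For each of them, $\gamma^{-1}(P-N)$ is unitary.
\item[(ii)] If $r=n-1$, then any two nilpotents closest to $P$ are conjugate by a unitary that commutes with $P$. Consequently, the closest pairs in this rank form a single unitary equivalence class.
\end{itemize}
\end{thm}

\begin{proof}
(i) The proof of Theorem~\ref{thm:main} shows that each matrix of this form is a closest nilpotent, and that every closest nilpotent $N$ satisfies (\ref{eq:unitary}). For such an $N$, the matrix $H=e^{-iB}\varphi(N)$ is positive definite by Lemma~\ref{lem:lower}. The matrix $H^{1/2}e^{iB}H^{1/2}$ is similar to the unipotent $e^{iB}H$, so Schur's theorem gives a unitary $U$ for which $U^*H^{1/2}e^{iB}H^{1/2}U$ is unitriangular. Take $S=H^{1/2}U$.

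(ii) Write $P=I-uu^*$ with $u$ a unit vector, and put $\beta=\pi-3\theta=\frac{\pi}{3n-2}$. Then $e^{-i\beta}e^{iB}=I-(1+e^{2i\theta})uu^*$. If $T=S^*e^{iB}S$ is unitriangular and $v=S^*u$, it follows that
\begin{equation}\label{eq:gram}
S^*S=e^{-i\beta}T+(1+e^{2i\theta})vv^*.
\end{equation}
The diagonal entries on the left are real, which forces $|v_j|^2=\sin\beta/\sin2\theta$ for every $j$. Multiplying $S$ on the right by a diagonal unitary leaves $SS^*$ unchanged and keeps $T$ unitriangular, so we may assume that every $v_j$ is positive. Now $v$ depends only on $n$. So does the self-adjoint matrix $S^*S$, because (\ref{eq:gram}) determines its entries on and below the diagonal.

Let $N_1,N_2$ be closest nilpotents, arising from matrices $S_1,S_2$ normalized in this way. Since $S_1^*S_1=S_2^*S_2$, the matrix $W=S_2S_1^{-1}$ is unitary. Since $S_1^*u=S_2^*u=S_1^*W^*u$, it fixes $u$. Hence $W$ commutes with $P$ and $B$, and
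$$N_2=\psi\left(e^{iB}WS_1S_1^*W^*\right)=WN_1W^*.\qedhere$$
\end{proof}

\begin{exmp}
Let $n=2$ and $P=\diag(1,0)$, so that $\gamma=1/\sqrt2$ and $B=\diag(\pi/4,-\pi/4)$. The positive definite matrix $H$ below makes $e^{iB}H$ unipotent, and $N=\psi(e^{iB}H)=\frac1{2i}(e^{iB}H-I)$:
$$H=\begin{bmatrix}\sqrt2&e^{i\pi/4}\\ e^{-i\pi/4}&\sqrt2\end{bmatrix},\qquad N=\frac12\begin{bmatrix}\phantom{-}1&\phantom{-}1\\-1&-1\end{bmatrix},\qquad P-N=\frac12\begin{bmatrix}1&-1\\1&\phantom{-}1\end{bmatrix}.$$
\end{exmp}

\section{Conclusion}

The proof gives a geometric reason for the shape of the formula. For any $\theta\in(0,\pi/2)$, the circles of radius $\frac12\sec\theta$ about $0$ and $1$ meet at $\lambda$ and $\bar\lambda$. The map $\varphi$ sends these points to $0$ and $\infty$, and so turns both discs into half-planes at once. These are the upper half-plane rotated through $-\theta$ and through $\pi-3\theta$, respectively, and the matrix $B$ records the two angles with multiplicities $n-r$ and $r$. The distance $\nu_{r,n}$ is the radius at which the $n$ angles sum to zero.

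The rank enters the proof only through this balance, which is equation~(\ref{eq:trace}). In particular, taking $r=1$ gives MacDonald's formula~\cite{MacDonald95}. Since $\theta$ increases with $r$, we also recover Mori's theorem~\cite{Mori} that $\nu_{r,n}\geq\nu_{1,n}$. We have used determinants and induction on the dimension, and have not treated the type $\mathrm{II}_1$ factors covered by \cite{IzumiMori}.

\end{document}
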